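\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the structure of hypergraphs with bounded circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $n$-vertex graph or linear hypergraph with no Berge cycle longer than $k$ is, apart from $O_\eps(n)$ edges, a union of pieces with at most $(1+\eps)n$ vertices in total, in each of which a fractional vertex cover rules out cycles longer than $(1+\eps)k$. The error term depends neither on $k$ nor on the sizes of the edges, and a version of the theorem holds for all multi-hypergraphs. This reduces the Erd\H os--Gallai problem in every monotone class of graphs or linear $r$-graphs, asymptotically, to a problem on fractional matchings. As applications, we find the asymptotic maximum density of linear $r$-graphs of circumference at most $k$, uniformly in $r$, and of $K_{2,t}$-free graphs of circumference at most $k$. We also show that the Moore bound holds asymptotically for the circumference of a graph in place of its order.
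\end{abstract}

\section{Introduction}

The {\em circumference} $c(G)$ of a graph $G$ is the largest length of a cycle in $G$. The basic relation between circumference and density goes back to 1959.

\begin{thm}[Erd\H os and Gallai~\cite{EG}]\label{EG}
If $n\geq k\geq 3$, then every $n$-vertex graph with circumference less than $k$ has at most $\frac12(k-1)(n-1)$ edges.
\end{thm}

A {\em Berge cycle} of length $\ell\geq2$ in a hypergraph consists of distinct vertices $v_1,\ldots,v_\ell$ and distinct edges $e_1,\ldots,e_\ell$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{\ell+1}=v_1$. Berge paths are defined similarly. For $r$-uniform hypergraphs ({\em $r$-graphs}), the analog of Theorem~\ref{EG} takes two different forms.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL}]\label{FKL}
If $k\geq r+3\geq 6$, then every $n$-vertex $r$-graph whose Berge cycles are all shorter than $k$ has at most $\frac{n-1}{k-2}\binom{k-1}{r}$ edges.
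\end{thm}

\begin{thm}[Kostochka and Luo~\cite{KL}]\label{KL}
If $r\geq k+1\geq 5$, then every $n$-vertex $r$-graph whose Berge cycles are all shorter than $k$ has at most $\frac{(k-1)(n-1)}{r}$ edges.
\end{thm}

The cases $r\leq k\leq r+2$ were settled in~\cite{EGMSTZ,GLSZ}. The hypergraphs attaining these two bounds avoid long cycles for an obvious reason: each block has fewer than $k$ vertices in Theorem~\ref{FKL}, and fewer than $k$ edges in Theorem~\ref{KL}.

Much less is known when the hypergraph must also satisfy a condition that excludes these blocks. For {\em linear} hypergraphs, in which two edges share at most one vertex, there is a sharp result for paths in uniformity $3$.

\begin{thm}[Gy\H ori and Salia~\cite{GS}]\label{GS}
If $k\geq4$, then every $n$-vertex linear $3$-graph with no Berge path of length $k$ has at most $\frac{k-1}{6}n$ edges.
\end{thm}

For graphs of given girth, the problem was first studied by Ore in 1967; see~\cite{SV} for its history. Sudakov and Verstra\"ete~\cite{SV} proved that average degree $d$ and girth $g$ force $\Omega(d^{\lfloor(g-1)/2\rfloor})$ different cycle lengths. Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{crux} proved a general bound: for fixed $\alpha<1$, the circumference is at least a small constant times the order of a smallest subgraph that keeps an $\alpha$-fraction of the average degree. They also obtained the best constant in one case.

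\begin{thm}[Haslegrave et al.~\cite{crux}]\label{cruxC4}
Every $C_4$-free graph with minimum degree $d$ has circumference at least $(1-o(1))d^2$.
\end{thm}

One would like to treat all such problems at once, by showing that a hypergraph without long cycles always avoids them for an obvious reason, however sparse it is. The closest result in this direction is the following recent theorem, which builds on work of Pokrovskiy~\cite{Pok}.

\begin{thm}[Christoph, M\"uyesser and Wigderson~\cite{CMW}]\label{CMW}
Let $\eps>0$ and let $k$ be sufficiently large. From every $n$-vertex graph with circumference less than $k$ one can delete at most $\eps kn$ edges so that each remaining component has a vertex cover of size at most $k$.
\end{thm}

Theorem~\ref{CMW} gives no information on graphs with $o(kn)$ edges, and so it does not reach $C_4$-free graphs or graphs of larger girth. In this paper we prove a structure theorem in which only $O(n)$ edges are deleted, the size of the covers is asymptotically optimal, and the edges may have any size. For this the pieces must be allowed to overlap slightly.

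Our method is to work in the incidence graph with a nearly largest family of disjoint long cycles, and to merge its members until few vertices separate them from each other. It uses neither the regularity lemma nor expanders.

\section{Notation and results}

\subsection{Hypergraph notation}

In a {\em multi-hypergraph} $\cH=(V,E)$ the edges are arbitrary subsets of $V$ and may be repeated. Graphs and $r$-graphs have no repeated edges. A {\em subhypergraph} consists of a subset of $V$ and some of the edges contained in it. The {\em density} of $\cH$ is $|E|/|V|$, and the {\em codegree} of a pair of vertices is the number of edges containing it. We write $c(\cH)$ for the largest length of a Berge cycle in $\cH$, with $c(\cH)=0$ if there is none. From now on $k$ is a positive integer, and our hypothesis is $c(\cH)\leq k$.

The {\em incidence graph} $G(\cH)$ has parts $V$ and $E$, and joins each edge to its vertices. To avoid confusion, we call the vertices of $G(\cH)$ {\em nodes}. Clearly $c(G(\cH))=2c(\cH)$.

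A {\em cover} of $\cH$ is a function $f:V\to[0,2]$ such that $f(u)+f(v)\geq2$ whenever $u\neq v$ lie in a common edge. Its {\em weight} is $\sum_v f(v)$, and $w(\cH)$ is the least weight of a cover. If the inequality is required only for pairs $uv$ outside a set $P$, we write $w(\cH,P)$ for the least weight. Summing over the consecutive pairs of a Berge cycle, and considering $f\equiv1$, we get
\begin{equation}\label{trivial}
c(\cH)\leq w(\cH)\leq |V|.
\end{equation}
For a graph $G$, the number $w(G)$ is twice the fractional matching number. If $G$ is bipartite, then by K\H onig's theorem $w(G)$ is twice the size of a smallest vertex cover.

\begin{definition}
An {\em $\eps$-division} of an $n$-vertex multi-hypergraph $\cH$ is a family of edge-disjoint subhypergraphs $\cH_i=(V_i,E_i)$, called {\em pieces}, such that $\bigcup_iV_i=V(\cH)$ and $\sum_i|V_i|\leq(1+\eps)n$. Its {\em remainder} is the set of edges lying in no piece. It is a {\em $(k,\eps)$-decomposition} if in addition $w(\cH_i)\leq(1+\eps)k$ for every $i$.
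\end{definition}

\subsection{Results for hypergraphs}

Our central result is an approximate converse to the first inequality in~\eqref{trivial}.

\begin{thm}\label{structure}
For every $0<\eps\leq1$ there is $D$ such that the following holds for every $k$ and every $n$-vertex multi-hypergraph $\cH$ with $c(\cH)\leq k$.
\begin{enumerate}
\item[(a)] If all codegrees are at most $\lambda$, where $\lambda\geq1$, then $\cH$ has a $(k,\eps)$-decomposition whose remainder has at most $D\lambda n$ edges.
\item[(b)] If $\cH$ is an $r$-graph with $r\geq 2$, then $\cH$ has a $(k,\eps)$-decomposition whose remainder has at most $D(Dk)^{r-2}n$ edges.
\end{enumerate}
In both cases every piece has at most $Dk$ vertices.
\end{thm}

For graphs and linear hypergraphs the remainder has at most $Dn$ edges. For fixed $r$, the bound in (b) is smaller than the bound in Theorem~\ref{FKL} by a factor of order $k$.

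\begin{cor}\label{transfer}
For all $r\geq2$ and $0<\eps<1$ there is $C$ with the following property. Let $\cH$ be an $r$-graph of density $\rho$ with $c(\cH)\leq k$ and all codegrees at most $\lambda$, where $\lambda\geq 1$. Then $\cH$ has a subhypergraph $\cH'$ with $w(\cH')\leq k$ and density at least $(1-\eps)\rho-C\min\{\lambda,k^{r-2}\}$.
\end{cor}

Consider any class of graphs, or of linear $r$-graphs, that is closed under taking subhypergraphs. Let $\rho_c(k)$ and $\rho_w(k)$ be the suprema of the densities of its members with $c\leq k$ and with $w\leq k$, respectively. By~\eqref{trivial} and Corollary~\ref{transfer},
\[
\rho_w(k)\leq\rho_c(k)\leq(1+\eps)\rho_w(k)+O_{r,\eps}(1),
\]
with an error term independent of the class. So whenever these densities tend to infinity, forbidding long cycles is asymptotically the same as forbidding large fractional matchings.

Since $D$ does not depend on the sizes of the edges, we can also let $r$ grow with $k$. Let $L(r,k)$ be the supremum of the densities of linear $r$-graphs $\cH$ with $c(\cH)\leq k$. Taking disjoint copies shows that the largest such $r$-graph on $n$ vertices has $(L(r,k)-o(1))n$ edges as $n\to\infty$.

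\begin{thm}[Erd\H os--Gallai for linear hypergraphs]\label{linear}
Let $j=\lceil k/r\rceil$. As $k\to\infty$, uniformly over all $r\geq2$,
\[
L(r,k)=(1+o(1))\,\frac{r}{r-1}\cdot\frac{j(j+1)}{2jr-k}.
\]
In particular, $L(r,k)\sim\frac{k}{r(r-1)}$ if $r=o(k)$, and $L(r,k)\sim\frac{2}{2r-k}$ if $r\geq k$.
\end{thm}

The same formula holds if we forbid Berge paths of length $k$ instead. Indeed, such hypergraphs have $c\leq k$, and each of our constructions has at most $k$ vertices or at most $k$ edges, so we may use them with $k-1$ in place of $k$. This extends Theorem~\ref{GS} asymptotically to every uniformity.

We deduce Theorem~\ref{structure} from a statement on all multi-hypergraphs.

\begin{thm}[Main Theorem]\label{main}
For every $0<\eps\leq1$ there is $D$ such that for every $k$, every $n$-vertex multi-hypergraph $\cH$ with $c(\cH)\leq k$ has an $\eps$-division with the following properties.
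\begin{enumerate}
\item[(i)] The remainder has at most $Dn$ edges, and every piece has at most $Dk$ vertices.
\item[(ii)] For each piece $\cH_i$ there is a set $P_i$ of at most $D|V_i|$ pairs such that $w(\cH_i,P_i)\leq(1+\eps)k$.
\end{enumerate}
\end{thm}

The proof gives $D=2^{O(\eps^{-7})}$. We do not know whether $D$ can be polynomial in $1/\eps$.

\subsection{Results for graphs}

Theorem~\ref{structure}(a) and K\H onig's theorem immediately give the following.

\begin{cor}\label{bip}
For every $0<\eps\leq1$ there is $D$ such that every $N$-vertex bipartite graph $G$ with $c(G)\leq2k$ has an $\eps$-division in which the remainder has at most $DN$ edges and each piece has a vertex cover of size at most $(1+\eps)k$.
\end{cor}

When $G$ is an incidence graph, such a vertex cover consists of $a$ vertices and $b$ edges with $a+b\leq(1+\eps)k$. The blocks in Theorems~\ref{FKL} and~\ref{KL} are the extreme cases $b=0$ and $a=0$.

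\begin{thm}\label{K2t}
For every $0<\eps\leq1$ there is $C$ such that for all $t\geq2$ and $k$, every $n$-vertex $K_{2,t}$-free graph $G$ with $c(G)\leq k$ satisfies
\[
e(G)\leq\Big(\frac12+\eps\Big)\sqrt{(t-1)k}\;n+Cn.
\]
\end{thm}

For each fixed $t$ the constant $\frac12$ is best possible: take disjoint copies of F\"uredi's~\cite{Fur} $K_{2,t}$-free graphs with $k$ vertices and $(\frac12-o(1))\sqrt{t-1}\,k^{3/2}$ edges. The case $t=2$ shows that Theorem~\ref{cruxC4} holds with average degree in place of minimum degree.

\begin{thm}\label{moore}
Fix $g\geq3$ and let $h=\lfloor(g-1)/2\rfloor$. As $d\to\infty$, every graph with minimum degree at least $d$ and girth at least $g$ has circumference at least $(1-o(1))d^h$ if $g$ is odd, and at least $(2-o(1))d^h$ if $g$ is even.
\end{thm}

These are the leading terms of the Moore bound on the number of vertices. So Theorem~\ref{moore} cannot be improved asymptotically without improving the Moore bound, and the incidence graphs of generalized polygons show that it is sharp for $g\in\{6,8,12\}$.

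\begin{rem}
The remainder in Theorem~\ref{structure}(a) cannot be made $o(n)$. Let $k\geq3$ and attach a pendant edge to each vertex of $K_k$, so that $n=2k$. In a $(k,\frac1{20})$-decomposition, at least $0.9k$ vertices of the clique lie in only one piece. If the remainder had fewer than $k/4$ edges, they would all lie in the same piece. This piece would contain at least $0.65k$ pendant edges, and so it would have $w\geq1.3k$.
\end{rem}

\begin{rem}
The pieces in Theorem~\ref{CMW} are disjoint, so Theorem~\ref{structure} does not formally contain it. However, disjoint pieces are incompatible with an $O(n)$ remainder. Let $a\geq2$, and join a set $A$ of $a$ vertices to all vertices of many disjoint copies of $K_a$. The circumference is at most $k=a^2+a$. After deleting fewer than $(a-1)(n-a)/4$ edges, at least half of the copies keep an edge with an end still joined to $A$. These edges form a matching that lies in at most $a$ components. Thus for large $n$, disjoint pieces require a remainder of $\Omega(\sqrt k\,n)$ edges.
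\end{rem}

\section{Proof outline}

For a graph $G$, let $c_s(G)$ be the largest number of vertices covered by a family of disjoint cycles, each of length at least $s$. This parameter serves as a bridge between $c$ and $w$.

In Section 4 we use depth-first search to cut $\cH$ into parts with $O(k/\eps)$ vertices. This is a variant of the known argument that bounds tree-width in terms of circumference~\cite{Bir}. Section 5 contains the Main Lemma, which is the key step. It implies that after deleting few nodes from the incidence graph of a part, every component has $c_s$ not much larger than $2k$. In Section 6 we show by linear programming duality that small $c_s$ yields a cover of small weight, once a linear number of edges and pairs are ignored. Section 7 combines these steps, and Sections 8 and 9 contain the applications.

The idea of replacing long cycles by matchings is due to \L uczak~\cite{Luc}, who applied it to dense graphs through the regularity lemma. Building a long cycle by patching together disjoint cycles is also an old idea; see Karp~\cite{Karp}. The feature of the Main Lemma is that it makes no assumption on the host graph.

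\section{Dividing a hypergraph without long cycles}

\begin{lem}\label{split}
Let $M\geq k$ be an integer, and let $\cH=(V,E)$ be an $n$-vertex multi-hypergraph with $c(\cH)\leq k$. Then $\cH$ has a $(k/M)$-division in which every piece has at most $3M$ vertices and the remainder has at most $n$ edges.
\end{lem}

\begin{proof}
We may treat the components of $G=G(\cH)$ separately, so let $G$ be connected. Let $T$ be a depth-first search tree of $G$. Every edge of $G$ joins a node to one of its ancestors. Since $c(G)\leq2k$, the two are at distance at most $2k-1$ in $T$.

We delete branches from $T$ in steps. Let $T_i$ be the tree at the start of step $i$. If $T_i$ contains at most $2M$ members of $V$, put $W_i=V(T_i)$ and $A_i=\emptyset$, and stop. Otherwise choose a node $x$, as far from the root as possible, with at least $M$ proper descendants in $V\cap V(T_i)$. The branch of $T_i$ at each child of $x$ contains at most $M$ members of $V$. So the union $W_i$ of some of these branches contains between $M$ and $2M$ members of $V$. Let $A_i$ consist of $x$ and its ancestors at distance at most $2k-2$ from $x$. Then $A_i$ has at most $k$ nodes in each of $V$ and $E$, and
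\begin{equation}\label{sep}
\mbox{every node of $T_i-W_i$ that is adjacent in $G$ to $W_i$ lies in $A_i$.}
\end{equation}
Put $T_{i+1}=T_i-W_i$ and continue.

There are at most $n/M$ steps before the last one. Hence the set $R=E\cap\bigcup_iA_i$ has size at most $kn/M\leq n$. The sets $V_i=(W_i\cup A_i)\cap V$ cover $V$, each has size at most $3M$, and their sizes sum to at most $n+kn/M$.

Let $E_i=(W_i\cap E)-R$ and $e\in E_i$. If a vertex of $e$ were deleted at a step $j<i$, then $e\in A_j$ by~\eqref{sep}, which contradicts $e\notin R$. So all vertices of $e$ lie in $T_i$, and $e\subseteq V_i$ by~\eqref{sep}. Thus the pieces $(V_i,E_i)$ form the required division, with remainder $R$.
\end{proof}

\section{The Main Lemma}

We use the following standard consequence of Mader's min--max theorem on disjoint paths.

\begin{thm}[Mader~\cite{Mad}; see also~\cite{CGGGLS}]\label{mader}
Let $S_1,\ldots,S_q$ be disjoint sets of vertices in a graph. Consider the paths whose ends lie in two different sets $S_i$ and whose inner vertices lie in none of them. If the largest number of vertex-disjoint such paths is $\nu$, then some set of at most $2\nu$ vertices meets all of them.
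\end{thm}

\begin{lem}[Main Lemma]\label{merge}
Let $s\geq125$ be an integer, let $G$ be a graph, and let $N=c_s(G)$. Then there are a set $Z\subseteq V(G)$ and a family $\cC$ of disjoint cycles of length at least $s$ in $G$ such that
\begin{enumerate}
\item[(i)] $|Z|\leq64s^{-1/3}N$, and $\cC$ covers at least $(1-32s^{-1/3})N$ vertices;
\item[(ii)] every component of $G-Z$ meets at most one cycle of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $N>0$. Start with $Z=\emptyset$ and a family $\cC$ attaining $c_s(G)$. We will modify both. Throughout, $\cC$ consists of disjoint cycles of length at least $s$, so it covers at most $N$ vertices. Its cycles may pass through $Z$.

Let $t_0=s$ and $t_{j+1}=\lceil3t_j/2\rceil$. In stage $j$ we write $t=t_j$. A cycle of $\cC$ is {\em finished} if its length is less than $t$, and {\em short} if its length is at least $t$ and less than $3t/2$. We maintain the following property, which is vacuous at the start:
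\begin{equation}\label{inv}
\mbox{a component of $G-Z$ that meets a finished cycle meets no other cycle of $\cC$.}
\end{equation}
A {\em link} is a path in $G-Z$ from a short cycle to another cycle of $\cC$ whose inner vertices lie on no cycle of $\cC$. By~\eqref{inv}, a component of $G-Z$ containing a link meets no finished cycle. Put
\[
\ell=\lceil t^{2/3}\rceil,\qquad \mu=4t^{-1/3}N.
\]
Since $t\geq125$, we have $\ell\leq t/4$.

\medskip
{\bf Switching.} Suppose that there are at least $\mu$ vertex-disjoint links, and fix such a set of links. Consider an unfinished cycle, say of length $m$. Number its vertices $1,\ldots,m$ in cyclic order, starting from a uniformly random vertex, independently for different cycles. Its {\em windows} are the subpaths on
\[
\{it+1,\ldots,it+\ell\},\qquad 0\leq i<\lfloor m/t\rfloor.
\]
There are at most $N/t$ windows in total, and each short cycle has exactly one. Each window is followed on its cycle by at least $t-\ell$ vertices that lie in no window.

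A given vertex of an unfinished cycle of length $m$ lies in a window with probability $\lfloor m/t\rfloor\ell/m\geq\ell/(2t)$. The ends of a link lie on different unfinished cycles. So for some choice of windows, the number of our links with both ends in windows is at least
\[
\mu\Big(\frac{\ell}{2t}\Big)^2\geq\frac Nt.
\]
View these links as the edges of a loopless multigraph whose vertices are the windows. It has at least as many edges as vertices, so it contains a cycle $Q$, possibly of length $2$.

In each window of $Q$, the two links of $Q$ end at distinct vertices. Delete from $\cC$ the edges and inner vertices of the subpath of the window between these two vertices. Then add the links of $Q$. The resulting subgraph of $G$ is $2$-regular, and we take its cycles as the new family $\cC$.

Every old cycle with a window in $Q$ is cut into paths with at least $t-\ell\geq3t/4$ vertices each, and the other old cycles are unchanged. Every new cycle contains a link, and hence two of these paths, one from each of two different old cycles. Therefore
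\begin{equation}\label{grow}
\mbox{every new cycle has length at least $3t/2$.}
\end{equation}
The new cycles use only vertices of unfinished cycles and of links, so~\eqref{inv} still holds. Since each link has an end on a short cycle, at least half of the windows of $Q$ belong to short cycles. Thus the switch destroys at least $|Q|/2$ short cycles and uncovers at most $\ell|Q|$ vertices. By~\eqref{grow}, it creates no short cycle.

\medskip
{\bf End of the stage.} We switch as long as possible. At the start of the stage there are at most $N/t$ short cycles. So the process stops, and the number of covered vertices drops by at most $2\ell N/t\leq4t^{-1/3}N$.

Now there are fewer than $\mu$ disjoint links. Apply Theorem~\ref{mader} to $G-Z$, with one set $S_i$ for each short cycle and one for the union of all other cycles of $\cC$. We get a set of at most $2\mu=8t^{-1/3}N$ vertices meeting every link, and we add it to $Z$. If a component of the new graph $G-Z$ met a short cycle $C$ and another cycle, then a shortest path in this component from $C$ to the other cycles would be a link avoiding the added set. So no component does this, and~\eqref{inv} holds for stage $j+1$.

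\medskip
When $t_j>N$, all cycles are finished and~\eqref{inv} gives (ii). Since $(2/3)^{1/3}<7/8$, we have $\sum_jt_j^{-1/3}\leq8s^{-1/3}$, which gives (i).
\end{proof}

\begin{cor}\label{components}
Let $s\geq125$ and $\delta\geq128s^{-1/3}$. Let $\cG$ be a $p$-vertex multi-hypergraph with $c(\cG)\leq k$. Then $G(\cG)$ has a set $Z$ of at most $\delta p$ nodes such that every component $K$ of $G(\cG)-Z$ satisfies $c_s(K)\leq2k+\delta p$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{merge} to $G(\cG)$. Here $N\leq2p$, so $|Z|\leq\delta p$ and $\cC$ covers at least $N-\delta p$ nodes. At most one cycle of $\cC$ meets $K$, and its length is at most $2k$. Remove it, and add a family of cycles in $K$ attaining $c_s(K)$. By the definition of $N$, we get $N-\delta p-2k+c_s(K)\leq N$.
\end{proof}

\section{Disjoint long cycles and covers}

\begin{lem}\label{euler}
Let $J$ be a $p$-vertex graph with maximum degree at most $\Delta$, where $\Delta>0$. Then some family of disjoint cycles in $J$ covers at least $2(e(J)-p)/\Delta$ vertices.
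\end{lem}

\begin{proof}
A maximal family of edge-disjoint cycles leaves a forest, so it contains at least $e(J)-p$ edges. Orient each of these cycles cyclically. Then every vertex has equal indegree and outdegree, both at most $\Delta/2$. Multiply the adjacency matrix of this digraph by $2/\Delta$, and fill in the diagonal to get a doubly stochastic matrix. Its off-diagonal entries sum to at least $2(e(J)-p)/\Delta$.

By Birkhoff's theorem, this matrix is a convex combination of permutation matrices. One of these permutations moves at least $2(e(J)-p)/\Delta$ vertices. Each edge has at most one orientation, so the nontrivial cycles of this permutation are cycles of $J$.
\end{proof}

\begin{lem}\label{cover}
For all $0<\delta\leq1$ and integers $s\geq3$ there is $D_0$ with the following property. Every $p$-vertex multi-hypergraph $\cK$ has a set $B$ of at most $D_0p$ edges and a set $P$ of at most $D_0p$ pairs such that
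\[
w(\cK-B,P)\leq\tfrac12c_s(G(\cK))+\delta p.
\]
\end{lem}

\begin{proof}
Put $\beta=\delta/10$, $\Delta=\lceil\beta^{-3}\rceil$, $\eta=\beta/(s\Delta^s)$ and $D_0=1/(\beta\eta)$. A {\em flag} is a pair $(e,uv)$, where $e$ is an edge and $uv$ is a $2$-element subset of $e$. Assign nonnegative values $x(e,uv)$ to the flags so that
\begin{itemize}
\item for each vertex $v$, the flags whose pair contains $v$ have total value at most $2$;
\item for each edge $e$, the flags with edge $e$ have total value at most $\eta$;
\item for each pair $uv$, the flags with pair $uv$ have total value at most $\eta$.
\end{itemize}
Choose $x$ with the largest possible total value $\nu$. The first condition gives $\nu\leq p$.

By linear programming duality, there are nonnegative numbers $y_v$, $a_e$ and $b_{uv}$ such that
\[
y_u+y_v+a_e+b_{uv}\geq1\ \mbox{ for every flag }(e,uv),\qquad
2\sum_vy_v+\eta\sum_ea_e+\eta\sum_{uv}b_{uv}=\nu.
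\]
Let $B=\{e:a_e>\beta\}$ and $P=\{uv:b_{uv}>\beta\}$. Both sets have size at most $D_0p$. Every flag with $e\notin B$ and $uv\notin P$ has $y_u+y_v\geq1-2\beta$. So the function $f(v)=\min\{2,2y_v/(1-2\beta)\}$ shows that
\begin{equation}\label{upper}
w(\cK-B,P)\leq\frac{\nu}{1-2\beta}\leq\nu+3\beta p.
\end{equation}

It remains to bound $\nu$. Select each flag $(e,uv)$ independently with probability $\Delta x(e,uv)/2$, and view it as an edge joining $u$ and $v$ in a multigraph on $V(\cK)$. The expected number of selected flags is $\Delta\nu/2$, and each expected degree is at most $\Delta$. Call a selected flag $(e,uv)$ {\em bad} if
\begin{enumerate}
\item[(a)] another flag with edge $e$ is selected, or
\item[(b)] the other selected flags contain a $u,v$-path of length at most $s-1$, or
\item[(c)] $u$ or $v$ is incident with more than $(1+\beta)\Delta$ other selected flags.
\end{enumerate}
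These events are independent of the selection of $(e,uv)$. Event (a) has probability at most $\Delta\eta$. The expected number of $u,v$-paths of length $i$ is at most $\Delta^{i-1}\cdot\Delta\eta$, because the first $i-1$ steps determine the last pair. So (a) and (b) together have probability at most $s\Delta^s\eta=\beta$. Each degree in (c) has mean and variance at most $\Delta$. By Chebyshev's inequality, (c) has probability at most $2/(\beta^2\Delta)\leq2\beta$.

Hence in some outcome at least $(1-3\beta)\Delta\nu/2$ selected flags are not bad. They form a simple graph $J$ with girth greater than $s$ and maximum degree at most $(1+\beta)\Delta+1\leq(1+2\beta)\Delta$. By Lemma~\ref{euler}, $J$ has disjoint cycles of total length at least
\[
\frac{(1-3\beta)\Delta\nu-2p}{(1+2\beta)\Delta}\geq(1-5\beta)\nu-\beta p\geq\nu-6\beta p.
\]
The flags of $J$ use distinct edges of $\cK$. So these cycles give disjoint cycles of twice the length in $G(\cK)$, and $\nu\leq\frac12c_s(G(\cK))+6\beta p$. Together with~\eqref{upper}, this proves the lemma.
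\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{structure}}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\delta=\eps^2/100$ and $s=\lceil(128/\delta)^3\rceil$, and let $D_0$ be given by Lemma~\ref{cover}. Apply Lemma~\ref{split} with $M=\lceil3k/\eps\rceil\leq4k/\eps$. We get an $(\eps/3)$-division with at most $n$ edges in the remainder, and we will divide each of its pieces further. Let $\cG$ be one of them, with $p\geq1$ vertices. Then
\begin{equation}\label{psize}
p\leq\frac{12k}{\eps}\qquad\mbox{and}\qquad\delta p\leq\frac{\eps k}{8}.
\end{equation}
Let $Z$ be given by Corollary~\ref{components}, and let $Z_V=Z\cap V(\cG)$.

We collect the components of $G(\cG)-Z$ into groups. The {\em order} of a group is the number of vertices of $\cG$ in it. Start with one component in each group, and unite two groups of order at most $k/2$ as long as possible. At the end, each group is a single component or has order at most $k$. At most one group has order at most $k/2$, so the number of groups is at most $2p/k+1\leq25/\eps$.

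Let a group consist of a set $U$ of vertices and a set $F$ of edges. Every edge of $F$ is contained in $U\cup Z_V$. If $|U|\leq k$, let $B=P=\emptyset$ and let $f=1$ on $U$. Otherwise the group is a single component $K$, and $K$ is the incidence graph of the multi-hypergraph on $U$ with edges $e\cap U$ for $e\in F$. Lemma~\ref{cover} then gives $B\subseteq F$ and $P$, each of size at most $D_0|U|$, and a function $f$ on $U$ of weight at most
\[
\tfrac12c_s(K)+\delta|U|\leq k+2\delta p.
\]
In both cases, $f(u)+f(v)\geq2$ for every pair $uv\notin P$ in $U$ that lies in an edge of $F-B$.

The piece corresponding to this group is $\cH'=(U\cup Z_V,F-B)$. Extending $f$ by the value $2$ on $Z_V$ and using~\eqref{psize}, we get
\[
w(\cH',P)\leq k+4\delta p\leq(1+\eps)k.
\]

Since $|Z|<p$, there is at least one group, so the new pieces cover $V(\cG)$. Each has at most $p$ vertices, and together they have at most $p+(25/\eps)\delta p=(1+\eps/4)p$ vertices. The edges of $\cG$ in no new piece lie in $Z$ or in one of the sets $B$, so there are at most $(D_0+1)p$ of them.

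Now do this for every $\cG$. As $(1+\eps/4)(1+\eps/3)\leq1+\eps$, we obtain an $\eps$-division of $\cH$. Its remainder has at most $n+2(D_0+1)n$ edges. So the theorem holds with $D=2D_0+12/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take the division in Theorem~\ref{main}, and move to the remainder every edge of $\cH_i$ that contains a pair of $P_i$. This gives a $(k,\eps)$-decomposition. We have $\sum_i|P_i|\leq2Dn$. Each pair lies in at most $\lambda$ edges of $\cH_i$ in case (a), and in at most $(Dk)^{r-2}$ edges of $\cH_i$ in case (b). So the theorem holds with $3D$ in place of $D$.
\end{proof}

\section{Proofs for graphs: Theorems~\ref{K2t} and~\ref{moore}}

\begin{proof}[Proof of Theorem~\ref{K2t}]
Let $J$ be a $p$-vertex $K_{2,t}$-free graph, and let $f$ be a cover of $J$ of weight $W=w(J)$. Put $S=\sum_vf(v)d_J(v)$, so that $S\geq2e(J)$. Two vertices have at most $t-1$ common neighbors, and $f\leq2$. By the Cauchy--Schwarz inequality,
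\[
\frac{S^2}{p}\leq\sum_u\Big(\sum_{v\in N_J(u)}f(v)\Big)^2\leq(t-1)W^2+2S.
\]
Hence $S\leq W\sqrt{(t-1)p}+2p$. Since $W\leq p$, this gives $2e(J)\leq(\sqrt{(t-1)W}+2)p$.

Summing over the pieces of a decomposition given by Theorem~\ref{structure}(a), we get
\[
e(G)\leq\tfrac12(1+\eps)^{3/2}\sqrt{(t-1)k}\;n+(D+2)n.
\]
Finally, $(1+\eps)^{3/2}\leq1+2\eps$.
\end{proof}

The next proof uses the non-backtracking random walk, as in the proof of the Moore bound for irregular graphs by Alon, Hoory and Linial~\cite{AHL}.

\begin{proof}[Proof of Theorem~\ref{moore}]
Fix a small $\eps>0$, and let $d$ be large. Let $G$ be an $n$-vertex graph as in the theorem, put $k=c(G)$, and take a decomposition given by Theorem~\ref{structure}(a). Regard the pieces as disjoint graphs, so that a vertex of $G$ may have several copies. Call a copy {\em low} if its degree in its piece is less than $(1-\eps)d$.

The vertices lying in more than one piece have at most $2\eps n$ copies in total. Every other low copy comes from a vertex incident with more than $\eps d$ edges of the remainder, and there are at most $2Dn/(\eps d)\leq\eps n$ such vertices. So the degrees of the low copies sum to at most $3\eps dn$, while all degrees sum to at least $dn-2Dn\geq3dn/4$. Hence there is a piece $J$ with $e(J)>0$ in which the low vertices carry at most a $4\eps$-fraction of the degree sum. Let $f$ be a cover of $J$ of weight $W\leq(1+\eps)k$.

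Choose a directed edge $(v_0,v_1)$ of $J$ uniformly at random. For $1\leq i\leq h$, choose $v_{i+1}$ uniformly from $N_J(v_i)-v_{i-1}$; if this set is empty, put $v_{i+1}=v_{i-1}$. Each $(v_i,v_{i+1})$ is again a uniformly random directed edge. Thus $\mathbb Ef(v_i)\geq1$, and $v_i$ is low with probability at most $4\eps$. Call the walk {\em good} if none of $v_0,\ldots,v_{h+1}$ is low. Since $f\leq2$,
\begin{equation}\label{good}
\mathbb E\big[f(v_i)\mathbf 1_{\rm good}\big]\geq1-8(h+2)\eps\qquad\mbox{for every $i$.}
\end{equation}
A good walk never backtracks, and it has at least $q=(1-\eps)d-1$ choices at each step.

Suppose $g=2h+1$, and condition on $v_0$. Distinct non-backtracking walks of length $h$ from $v_0$ have distinct ends. So for each vertex $v$, the probability that the walk is good and $v_h=v$ is at most $q^{-h}$. Hence the left side of~\eqref{good} for $i=h$ is at most $W/q^h$.

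Suppose $g=2h+2$, and condition on the unordered edge $v_0v_1$. The non-backtracking walks that traverse this edge in either direction and then make $h$ more steps have distinct ends. Each good one has probability at most $\frac12q^{-h}$. Hence the left side of~\eqref{good} for $i=h+1$ is at most $W/(2q^h)$.

Since $k\geq W/(1+\eps)$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs for hypergraphs: Corollary~\ref{transfer} and Theorem~\ref{linear}}

\begin{proof}[Proof of Corollary~\ref{transfer}]
Put $q=\lceil2r/\eps\rceil$, $\gamma=1/(3q)$ and $\Lambda=\min\{\lambda,k^{r-2}\}$. By Theorem~\ref{structure}, $\cH$ has a $(k,\gamma)$-decomposition with pieces of order at most $C_0k$ and at most $C_0\Lambda n$ edges in the remainder, where $C_0$ depends only on $r$ and $\eps$. We may assume $\rho>C\Lambda$ for a large constant $C$, since otherwise a single vertex can serve as $\cH'$.

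Some piece $\cG$ has density at least $(\rho-C_0\Lambda)/(1+\gamma)$. As $\cG$ is an $r$-graph with at most $C_0k$ vertices and $C$ is large, we have $k\geq1/\gamma$. Take a cover of $\cG$ of weight $W\leq(1+\gamma)k$. Split $V(\cG)$ into $q$ classes by adding the vertices one at a time to a currently lightest class. Each class then has weight at least $W/q-2$. Some class meets at most an $r/q\leq\eps/2$ fraction of the edges. Delete this class and the edges meeting it. The resulting subhypergraph $\cH'$ satisfies
\[
w(\cH')\leq(1-3\gamma)(1+\gamma)k+2\leq k,
\]
and its density is at least $(1-\eps/2)(\rho-C_0\Lambda)/(1+\gamma)\geq(1-\eps)\rho-C\Lambda$.
\end{proof}

For Theorem~\ref{linear} we need two counting lemmas.

\begin{lem}\label{pairs}
For every $0<\eps\leq1$ there is $D$ with the following property. Every $n$-vertex multi-hypergraph with codegrees at most $1$ and circumference at most $k$ has a set $R$ of at most $Dn$ edges such that
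\[
\sum_{e\notin R}|e|(|e|-1)\leq(1+\eps)^2kn.
\]
\end{lem}

\begin{proof}
Let $R$ be the remainder in Theorem~\ref{structure}(a), and let $f$ be a cover of least weight of a piece $\cH_i$. Summing $f(u)+f(v)\geq2$ over the pairs lying in edges of $\cH_i$ gives $\sum_{e\in E_i}|e|(|e|-1)\leq|V_i|\,w(\cH_i)$. Now sum over $i$.
\end{proof}

\begin{lem}\label{zar}
Let $J$ be a $C_4$-free bipartite graph with parts $X$ and $Y$ of sizes $m$ and $n$. If $J$ has a vertex cover of size $\tau$, then $e(J)\leq\sqrt{\tau mn}+m+n$.
\end{lem}

\begin{proof}
In a $C_4$-free bipartite graph with parts of sizes $x$ and $y$, the degrees in the second part satisfy $\sum_v d(v)(d(v)-1)\leq x^2$. By the Cauchy--Schwarz inequality, such a graph has at most $x\sqrt y+y$ edges.

Let the vertex cover consist of $A\subseteq Y$ and $B\subseteq X$, with $|A|=a$ and $|B|=b$. Every edge joins $A$ to $X-B$, or $B$ to $Y$. So
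\[
e(J)-m-n\leq a\sqrt{m-b}+b\sqrt n\leq\sqrt{a+b}\,\sqrt{a(m-b)+bn}\leq\sqrt{\tau mn},
\]
where the last step uses $a\leq n$.
\end{proof}

A {\em Steiner system} $S(2,a,v)$ is an $a$-graph on $v$ points in which every pair lies in exactly one block. By Wilson's theorem~\cite{Wil}, for fixed $a\geq2$ it exists for all sufficiently large $v\equiv1\pmod{a(a-1)}$. The {\em dual} of a multi-hypergraph is obtained by exchanging the two parts of its incidence graph. Passing to the dual preserves the circumference and the property that all codegrees are at most $1$.

\begin{proof}[Proof of Theorem~\ref{linear}]
Write $\varphi=\frac r{r-1}\cdot\frac{j(j+1)}{2jr-k}$. Since $k\leq jr\leq2jr-k<(j+1)r$, we have
\begin{equation}\label{phi}
\frac{k}{r(r-1)}\leq\varphi\leq\frac{k+2r}{r(r-1)}.
\end{equation}
It suffices to prove $L(r,k)/\varphi\to1$ along every sequence with $k\to\infty$. Passing to a subsequence, we may assume that $k/r^2$ has a limit $\alpha\in[0,\infty]$, and that each of $r$ and $j$ is constant or tends to infinity.

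\medskip
{\bf Upper bound.} Let $\cH$ be a linear $r$-graph with $n$ vertices, $m$ edges and $c(\cH)\leq k$. Fix $0<\eps\leq1$. By Lemma~\ref{pairs},
\begin{equation}\label{first}
m\leq(1+\eps)^2\frac{kn}{r(r-1)}+Dn.
\end{equation}

{\bf Case 1:} $\alpha=\infty$. Then~\eqref{phi} and~\eqref{first} give $m\leq((1+\eps)^2+o(1))\varphi n$.

\medskip
{\bf Case 2:} $0<\alpha<\infty$. Then $r\to\infty$ and $\varphi\to\alpha$. We may assume $m\geq\alpha n/2$, and~\eqref{first} with $\eps=1$ gives $m=O(n)$. So $N=m+n$ is $O(m)$ and $O(n)$, with constants depending only on $\alpha$.

Apply Corollary~\ref{bip} to the $C_4$-free graph $G(\cH)$. Let the $i$th piece have $m_i$ nodes in $E(\cH)$ and $n_i$ nodes in $V(\cH)$. The pieces cover all nodes, so $\sum_im_i\leq m+\eps N$ and $\sum_in_i\leq n+\eps N$. By Lemma~\ref{zar} and the Cauchy--Schwarz inequality,
\[
rm\leq\sqrt{(1+\eps)k(m+\eps N)(n+\eps N)}+(D+2)N\leq(1+O(\eps))\sqrt{kmn}+o(rm).
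\]
Hence $m\leq(1+O(\eps)+o(1))kn/r^2\leq(1+O(\eps)+o(1))\varphi n$.

\medskip
{\bf Case 3:} $\alpha=0$. Let $d(v)$ be the degree of $v$ in $\cH$. Lemma~\ref{pairs}, applied to the dual of $\cH$, gives a set $R$ of at most $Dm$ vertices of $\cH$ with
\[
\sum_{v\notin R}d(v)(d(v)-1)\leq(1+\eps)^2km.
\]
The subgraph of $G(\cH)$ induced by $E(\cH)\cup R$ is $C_4$-free and has at most $(D+1)m$ nodes. By Theorem~\ref{K2t}, it has $O_\eps(\sqrt k\,m)=o(rm)$ edges. So $\sum_{v\notin R}d(v)=(1-o(1))rm$. Every integer $d$ satisfies $(d-j)(d-j-1)\geq0$, that is,
\begin{equation}\label{johnson}
j(j+1)\geq2jd-d(d-1).
\end{equation}
As in the Johnson bound for codes, we sum this over the vertices $v\notin R$. Using $k\leq jr\leq2jr-k$, we get
\[
j(j+1)n\geq(2-o(1))jrm-(1+\eps)^2km\geq(1-3\eps-o(1))(2jr-k)m.
\]

Since $\eps$ is arbitrary, $L(r,k)\leq(1+o(1))\varphi$ in all three cases.

\medskip
{\bf Lower bound.} We construct a linear $r$-graph of density $(1-o(1))\varphi$ with at most $k$ vertices or at most $k$ edges. Its circumference is then at most $k$.

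\medskip
{\bf Case A:} $r$ is constant. Take an $S(2,r,k')$ with $k-O(1)\leq k'\leq k$. Its density is $\frac{k'-1}{r(r-1)}$, which suffices by~\eqref{phi}.

\medskip
{\bf Case B:} $r\to\infty$ and $j\to\infty$. Here $\varphi\sim k/r^2$. For a prime $q$ and $2\leq a\leq q$, let $T(a,q)$ have vertex set $\{1,\ldots,a\}\times\mathbb Z_q$ and the $q^2$ edges $\{(i,xi+y):1\leq i\leq a\}$, where $x,y\in\mathbb Z_q$. It is linear, and all its degrees equal $q$.

Let $q$ be the largest prime not exceeding $k/r$, so that $q\sim k/r$. If $q\geq r$, take $T(r,q)$. It has at most $k$ vertices and density $q/r\sim k/r^2$. Otherwise let $q'$ be the least prime with $q'\geq r$. Then $q'\sim r$ and $q'>k/r$, so $a=\lfloor k/q'\rfloor$ satisfies $a\leq q'$ and $a\sim k/r$. Take the dual of $T(a,q')$, and shrink each edge to $r$ vertices. The result has $aq'\leq k$ edges and density $a/q'\sim k/r^2$.

\medskip
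{\bf Case C:} $r\to\infty$ and $j$ is constant. If $j=1$, take $k$ edges, give every two of them their own common vertex, and fill the edges with vertices of degree $1$. The density is $2/(2r-k+1)\sim\varphi$.

Let $j\geq2$. Fix $b>j+1$ such that both $S(2,j,b)$ and $S(2,j+1,b)$ exist, and take an $S(2,b,k')$ with $k-O(1)\leq k'\leq k$. Since $k/j\leq r<k/(j-1)$, there is $\theta\in[0,1]$ with
\[
k\Big(\frac{\theta}{j-1}+\frac{1-\theta}{j}\Big)=r.
\]
Independently replace each block by a copy of $S(2,j,b)$ with probability $\theta$, and by a copy of $S(2,j+1,b)$ otherwise. By the Chernoff bound, in some outcome every point lies in $(1+o(1))r$ new blocks.

The dual of this system has $k'$ edges of size $(1+o(1))r$, and every two of them share exactly one vertex. All its degrees are $j$ or $j+1$, so equality holds in~\eqref{johnson}. Hence its number $n$ of vertices satisfies
\[
j(j+1)n=(2+o(1))jrk'-k'(k'-1)=(1+o(1))(2jr-k)k'.
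\]
Finally, bring each edge to size $r$ by removing $o(r)$ vertices from it or adding $o(r)$ new vertices. This adds $o(n)$ vertices in total, and gives a linear $r$-graph with $k'\leq k$ edges and density $(1-o(1))\varphi$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, {\em Graphs Combin.} 18 (2002), 53--57.

\bibitem{Bir} E. Birmel\'e, Tree-width and circumference of graphs, {\em J. Graph Theory} 43 (2003), 24--25.

\bibitem{CMW} M. Christoph, A. M\"uyesser and Y. Wigderson, Robustness and hyperstability for the Erd\H os--Gallai theorem, arXiv:2607.02483.

\bibitem{CGGGLS} M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman and P. Seymour, Packing non-zero $A$-paths in group-labelled graphs, {\em Combinatorica} 26 (2006), 521--532.

\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, {\em Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

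\bibitem{EGMSTZ} B. Ergemlidze, E. Gy\H ori, A. Methuku, N. Salia, C. Tompkins and O. Zamora, Avoiding long Berge cycles, the missing cases $k=r+1$ and $k=r+2$, arXiv:1808.07687.

\bibitem{Fur} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, {\em J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge cycles, arXiv:1805.04195.

\bibitem{GLSZ} E. Gy\H ori, N. Lemons, N. Salia and O. Zamora, The structure of hypergraphs without long Berge cycles, arXiv:1812.10737.

\bibitem{GS} E. Gy\H ori and N. Salia, Linear three-uniform hypergraphs with no Berge path of given length, arXiv:2211.16184.

\bibitem{crux} J. Haslegrave, J. Hu, J. Kim, H. Liu, B. Luan and G. Wang, Crux and long cycles in graphs, arXiv:2107.02061.

\bibitem{Karp} R. M. Karp, A patching algorithm for the nonsymmetric traveling-salesman problem, {\em SIAM J. Comput.} 8 (1979), 561--573.

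\bibitem{KL} A. Kostochka and R. Luo, On $r$-uniform hypergraphs with circumference less than $r$, arXiv:1807.04683.

\bibitem{Luc} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, {\em J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{Mad} W. Mader, \"Uber die Maximalzahl kreuzungsfreier $H$-Wege, {\em Arch. Math.} 31 (1978), 387--402.

\bibitem{Pok} A. Pokrovskiy, Hyperstability in the Erd\H os--S\'os conjecture, preprint, 2024.

\bibitem{SV} B. Sudakov and J. Verstra\"ete, Cycle lengths in sparse graphs, {\em Combinatorica} 28 (2008), 357--372.

\bibitem{Wil} R. M. Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, {\em J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

\end{document}
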